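\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfC}{{\mathbf C}}
\newcommand{\bfR}{{\mathbf R}}
\newcommand{\bfP}{{\mathbf P}}
\newcommand{\bfd}{{\mathbf d}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\barpartial}{{\overline\partial}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Fut}{\mathrm{Fut}}

\title{Volume minimization for coupled Sasaki-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Futaki and Zhang proved that toric coupled Sasaki-Einstein metrics exist exactly when a Futaki type invariant vanishes, and left open whether this invariant can be removed by varying the Reeb vector field. We first show that, on any compact Sasaki manifold with positive basic first Chern class, its vanishing on the Lie algebra of a torus is equivalent to a global minimizing property of volumes of Chern-Simons type. No Calabi-Yau condition is needed for this. Secondly we show that, on a toric Sasaki manifold with Calabi-Yau cone, every decomposition of the basic first Chern class has a canonical deformation along the Reeb vector fields, and that some member of this deformation carries coupled Sasaki-Einstein metrics. Finally we prove that, toric or not, coupled Sasaki-Einstein metrics deform without obstruction once the Reeb vector field is allowed to move.
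\end{abstract}

\maketitle

\section{Introduction}

Coupled K\"ahler-Einstein metrics were introduced by Hultgren and Witt Nystr\"om \cite{HWN}, and their Sasakian counterparts by Futaki and Zhang \cite{FZ}. On a Fano manifold their existence is characterized by a barycenter condition in the toric case \cite{Hultgren} and, for rational classes, by a stability condition in general \cite{FH}. A Sasaki manifold has one more freedom, the choice of the Reeb vector field. For a single metric this freedom is governed by the volume minimization of Martelli, Sparks and Yau \cite{MSY}. The aim of this paper is to establish the corresponding theory for coupled metrics.

Let $S$ be a compact connected Sasaki manifold of dimension $2m+1\ge3$, with CR structure $(D,J)$, contact form $\eta_0$ and Reeb vector field $\xi_0$. Let $T$ be a compact torus of automorphisms whose Lie algebra $\ft$ contains $\xi_0$. Every element $\xi$ of the cone
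$$\ft^+=\{\xi\in\ft\ |\ \eta_0(\xi)>0\}$$
is the Reeb vector field of a Sasaki structure $(D,J,\xi)$ with contact form $\eta_\xi=\eta_0/\eta_0(\xi)$. We write $c_1^B(\xi)$ for its basic first Chern class, and we assume throughout that $c_1^B(\xi_0)>0$. By a \emph{decomposition} $\bfd=(\xi;\gamma_1,\dots,\gamma_k)$ we mean an element $\xi\in\ft^+$, up to positive multiples, together with $\xi$-basic K\"ahler classes $\gamma_\ga$ such that
\begin{equation*}
2\pi c_1^B(\xi)=\gamma_1+\cdots+\gamma_k .
\end{equation*}
The images $c_\ga\in H^2(S,\bfR)$ of the $\gamma_\ga$ are called the \emph{de Rham classes} of $\bfd$. Their sum is $2\pi c_1(D)$. Following \cite{FZ}, basic K\"ahler forms $\omega_\ga\in\gamma_\ga$ are called \emph{coupled Sasaki-Einstein metrics} if
\begin{equation}\label{cSE}
\Ric^T(\omega_1)=\cdots=\Ric^T(\omega_k)=\omega_1+\cdots+\omega_k .
\end{equation}
Take any $T$-invariant K\"ahler forms $\omega_\ga\in\gamma_\ga$, and let $\nu$ be a $T$-invariant volume form on $S$ whose transverse Ricci form is $\sum_\ga\omega_\ga$. For $X\in\ft$ choose functions $u_\ga$ with $i_X\omega_\ga=-du_\ga$ and $\int_S(\sum_\ga u_\ga)\,\nu=0$. The invariant of Futaki and Zhang, restricted to $\ft$, is
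\begin{equation}\label{Fut}
\Fut_\bfd(X)=\sum_{\ga=1}^k\frac{\int_Su_\ga\,\omega_\ga^m\wedge\eta_\xi}{\int_S\omega_\ga^m\wedge\eta_\xi}.
\end{equation}
We always regard $\Fut_\bfd$ as an element of $\ft^*$. We say that $S$ is toric if $\dim T=m+1$.

\begin{theorem}[Futaki-Zhang {\cite[Theorems 1.4, 1.5 and section 5]{FZ}}, see also {\cite[section 3]{F22}}]\label{FZthm}
If $\bfd$ admits coupled Sasaki-Einstein metrics then $\Fut_\bfd=0$. If $S$ is toric, the converse holds.
\end{theorem}

For $k=1$ and $c_1(D)=0$, volume minimization produces a Reeb vector field with $\Fut=0$, which makes the toric existence theorem unconditional \cite{FOW}. Whether the same is possible for $k\ge2$ was left open in \cite{FZ}. The closest result is due to Futaki \cite{F22}. For toric $S$ with $c_1(D)=0$ he constructed a strictly convex function of the Reeb vector field. A critical point of it yields coupled metrics provided that certain polytopes still have the moment polytope as their Minkowski sum, and for $k\ge 2$ this remains an assumption there. In the recent survey \cite{F26} the toric result is still stated in the conditional form of Theorem \ref{FZthm}.

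The difficulty is that basic cohomology changes with $\xi$, so one has to decide which decompositions should be compared. We compare those having the same de Rham classes. For closed $2$-forms $\omega$ and $\omega'=\omega+d\theta$ on $S$ put
\begin{equation}\label{V}
V(\omega',\omega)=\sum_{j=0}^m\int_S\theta\wedge\omega'^{\,j}\wedge\omega^{m-j}.
\end{equation}
If $\omega$ is $\xi$-basic and $\omega'$ is $\xi'$-basic, this number depends only on their basic classes $\gamma$ and $\gamma'$. We call $V(\gamma',\gamma)$ the \emph{volume of $\gamma'$ relative to $\gamma$}.

\begin{theorem}\label{volmin}
For a decomposition $\bfd=(\xi;\gamma_1,\dots,\gamma_k)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Fut_\bfd=0$.
\item[(b)] Every other decomposition $(\xi';\gamma_1',\dots,\gamma_k')$ with the same de Rham classes satisfies $\max_\ga V(\gamma'_\ga,\gamma_\ga)>0$.
\end{enumerate}
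\end{theorem}
\noindent
Neither the toric condition nor $c_1(D)=0$ is assumed. If $k=1$ and $c_1(D)=0$, then $V$ is a constant multiple of the difference of the Riemannian volumes of the normalized Sasaki structures, and we recover the principle of \cite{MSY}. For $k=1$ and arbitrary $c_1(D)$, the theorem shows that at most one ray in $\ft^+$ carries a positive transverse K\"ahler-Einstein metric.

Our main existence result removes the hypothesis $\Fut=0$ from Theorem \ref{FZthm}. For a $\xi$-basic K\"ahler class $\gamma$ put
$$\varepsilon(\gamma)=\sup\{\varepsilon\ |\ \gamma-2\pi\varepsilon\,c_1^B(\xi)\ \text{is a basic K\"ahler class}\}.$$
We say that two decompositions $\bfd$ and $\bfd'$ have \emph{the same type} if $\varepsilon(\gamma'_\ga)=\varepsilon(\gamma_\ga)$ and $c'_\ga=\lambda c_\ga$ for all $\ga$, with one constant $\lambda>0$.

\begin{theorem}\label{existence}
Suppose that $c_1(D)=0$ in $H^2(S,\bfR)$, and let $\bfd$ be any decomposition.
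\begin{enumerate}
\item[(1)] For each $\xi\in\ft^+$ there is exactly one decomposition $\bfd(\xi)$ with Reeb vector field $\xi$ and of the same type as $\bfd$. It depends continuously on $\xi$.
\item[(2)] There is a $\xi\in\ft^+$ with $\Fut_{\bfd(\xi)}=0$.
\item[(3)] If $S$ is toric, this $\bfd(\xi)$ admits coupled Sasaki-Einstein metrics.
\end{enumerate}
\end{theorem}
\noindent
Thus every type is realized by coupled Sasaki-Einstein metrics on a toric Sasaki manifold with Calabi-Yau cone. There is no Minkowski sum assumption and no smallness assumption. For $k=1$, part (3) is the theorem of Futaki, Ono and Wang \cite{FOW}. The condition $c_1(D)=0$ cannot be dropped. In Proposition \ref{example} we give toric $5$-manifolds with $c_1^B(\xi_0)>0$ on which no decomposition, for any $\xi\in\ft^+$ and any $k$, admits a solution of \eqref{cSE}.

We also describe the set of all decompositions with vanishing invariant. For fixed $k$ the decompositions form a manifold $\mathcal D$, see section 3. Put $\mathcal Z=\{\bfd\in\mathcal D\ |\ \Fut_\bfd=0\}$. Choose closed $2$-forms $\sigma(c)\in c$ depending linearly on $c\in H^2(S,\bfR)$, put $V_\ga=V(\gamma_\ga,\sigma(c_\ga))$, and define
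$$\Pi(\bfd)=(c_1,\dots,c_{k-1};\,V_1-V_k,\dots,V_{k-1}-V_k).$$

\begin{theorem}\label{moduli}
\begin{enumerate}
\item[(1)] $\mathcal Z$ is a smooth submanifold of $\mathcal D$, and $\Pi$ maps it diffeomorphically onto an open subset of $H^2(S,\bfR)^{k-1}\times\bfR^{k-1}$.
\item[(2)] Suppose that $T$ is maximal among the compact tori of biholomorphisms of the K\"ahler cone $C(S)$. Then the decompositions admitting $T$-invariant coupled Sasaki-Einstein metrics form an open subset of $\mathcal Z$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{SE}
Let $S$ be a compact Sasaki-Einstein manifold and $T$ a maximal torus of its automorphism group. For all sufficiently small $c_1,\dots,c_k\in H^2(S,\bfR)$ with sum zero, there is a $(k-1)$-parameter family of decompositions with de Rham classes $c_1,\dots,c_k$ which admit coupled Sasaki-Einstein metrics.
\end{corollary}
\noindent
On a K\"ahler-Einstein Fano manifold such deformations were constructed in \cite{HWN} when there are no holomorphic vector fields. When there are, Nakamura \cite{Nakamura} showed that they exist if a Futaki type obstruction vanishes. Corollary \ref{SE} says that on the circle bundle this obstruction can always be absorbed by the Reeb vector field. Outside the toric case our existence results are local in this sense, and we do not address a stability criterion.

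Several ingredients have older sources. The integral \eqref{V} is the higher dimensional form of helicity, cf.\ \cite{CV}. Its derivative in the direction of $[d\eta_\xi]$ is a multiple of the master volume of Gauntlett, Martelli and Sparks \cite{GMS}. The idea of using it here came from Dupin's theorem on floating bodies (see e.g.\ \cite{Ryabogin}): hyperplanes cutting a fixed volume off a convex set touch their envelope at the barycenters of the sections. The perturbation argument for Theorem \ref{moduli} (2) follows the scheme of LeBrun and Simanca \cite{LS}, which was used for coupled metrics in \cite{Nakamura} and with varying Reeb vector fields by van Coevering \cite{vC}.

The plan of the paper is the following. In section 2 we transport basic classes from one Reeb vector field to another and prove that the K\"ahler condition is convex. In section 3 we express $\Fut$ in this language and prove two inequalities for Hamiltonian functions. Theorems \ref{volmin}, \ref{existence} and \ref{moduli} are proved in sections 4, 5 and 6 respectively. The Appendix treats the normalization of the moment map of the Ricci form.

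\section{Basic K\"ahler classes under change of the Reeb vector field}

``Invariant'' always means $T$-invariant. We put $d^cf=-\frac12df\circ J$, so that $dd^c=\sqrt{-1}\partial\barpartial$. The transverse complex structure of $\xi\in\ft^+$ is given by $TS/\bfR\xi\cong D$. Hence a $\xi$-basic $2$-form is of type $(1,1)$, or positive, exactly when its restriction to $D$ is. By averaging, basic classes and basic K\"ahler classes have invariant representatives of the same kind.

We use the transverse Hodge decomposition, $\partial\barpartial$-lemma and Calabi-Yau theorem \cite{EK}, \cite{BG}. The last says that a basic K\"ahler class contains a unique K\"ahler form with a prescribed transverse volume form of the right total mass. Since $c_1^B(\xi_0)>0$, there is a transverse metric of positive Ricci curvature, and the Bochner formula gives $H^1_B=H_B^{2,0}=0$ for $\xi_0$. Therefore $H^1(S,\bfR)=H^1_B=0$. In particular a closed invariant $1$-form is the differential of an invariant function, and so it vanishes on $\ft$.

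To normalize Reeb vector fields, fix a volume form $\nu_0$ and put
\begin{equation}\label{slice}
\ell(X)=\int_S\eta_0(X)\,\nu_0,\qquad \Xi=\{\xi\in\ft^+\ |\ \ell(\xi)=1\}.
\end{equation}
A contact vector field $X$ with $\eta_0(X)\equiv0$ is zero. So $\ell$ is positive on the nonzero elements of the closure of $\ft^+$, and the convex set $\Xi$ is bounded.

\begin{definition}
A \emph{pair} $(\omega,\mu)$ consists of a closed invariant $2$-form $\omega$ with $\omega|_D$ of type $(1,1)$, and a smooth map $\mu:S\to\ft^*$ with $i_X\omega=-d\mu^X$ for $X\in\ft$. Two pairs are \emph{equivalent} if they differ by $(d\theta,\theta(\cdot))$ for an invariant $1$-form $\theta$. We denote by $E$ the vector space of equivalence classes.
\end{definition}

The map $\mu$ is automatically invariant, since for $X,Y\in\ft$ the function $\omega(X,Y)$ is constant and vanishes at a maximum of $\mu^X$. The space $E$ is the Cartan model of $H^2_T(S,\bfR)$. In particular, by the usual homotopy formula, the pull-backs of a closed invariant $2$-form and its moment map under equivariantly homotopic maps differ by some $(d\theta,\theta(\cdot))$.

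For $(\xi,t)\in\ft^+\times\bfR$ we can modify any pair by
\begin{equation}\label{modify}
\theta=(t-\mu^\xi)\,\eta_\xi .
\end{equation}
The result is again a pair, because $d\theta|_D=(t-\mu^\xi)d\eta_\xi|_D$. It satisfies $\mu^\xi\equiv t$, so its $2$-form is $\xi$-basic. We call a representative of $a\in E$ with $\mu^\xi\equiv t$ a \emph{$(\xi,t)$-representative}. Two of them differ by an invariant $\theta$ with $\theta(\xi)=0$, that is, by a basic $\theta$. They therefore define one $\xi$-basic $(1,1)$-class $a(\xi,t)$. It is linear in $(a,t)$, and for $\lambda>0$
\begin{equation}\label{shift}
a(\xi,t+s)=a(\xi,t)+s[d\eta_\xi],\qquad a(\lambda\xi,\lambda t)=a(\xi,t).
\end{equation}

\begin{lemma}\label{classes}
\begin{enumerate}
\item[(1)] Equivalent pairs with the same $2$-form are equal.
\item[(2)] The map $E\to H^2(S,\bfR)$ is onto. Its kernel consists of the classes of $(0,p)$ with $p\in\ft^*$ constant.
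\item[(3)] Every $\xi$-basic $(1,1)$-class with the same de Rham class as $a$ equals $a(\xi,t)$ for a unique $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because closed invariant $1$-forms vanish on $\ft$.

For (2), any closed invariant $2$-form has a moment map since $H^1(S,\bfR)=0$. The modification \eqref{modify} makes it $\xi_0$-basic, and its basic class is then of type $(1,1)$ since $H^{2,0}_B=0$. This proves surjectivity. If $\omega=d\theta$ with $\theta$ invariant, then $\mu-\theta(\cdot)$ is constant, which gives the kernel.

For (3), let $(\omega,\mu)\in a$, and let $\omega+d\theta$ be a basic $(1,1)$-form in the given class with $\theta$ invariant. Then $\mu^\xi+\theta(\xi)$ is a constant $t$. It is unique by \eqref{shift}, as $[d\eta_\xi]\ne0$.
\end{proof}

We put
$$K_a=\{(\xi,t)\in\ft^+\times\bfR\ |\ a(\xi,t)\ \text{is a basic K\"ahler class}\}.$$
By \eqref{modify} the K\"ahler condition is open in $(a,\xi,t)$. The next proposition is what makes our results global.

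\begin{proposition}\label{convex}
$K_a$ is a convex cone.
\end{proposition}
\begin{proof}
Let $(\xi_i,t_i)\in K_a$ for $i=1,2$, with K\"ahler representatives $(\omega_i,\mu_i)$. Put $\xi=\xi_1+\xi_2$ and $t=t_1+t_2$. It suffices to prove $(\xi,t+\delta)\in K_a$ for all $\delta>0$, since by openness we may first decrease $t_1$ slightly.

We work on the cone $C(S)$ with radial function $r$. For $X\in\ft$ put $X^\sharp=-\frac12JX$, so that $d^cf(X)=X^\sharp f$ and $X^\sharp\log r=\frac12\eta_0(X)$. These vector fields are holomorphic and complete, and they commute with each other and with $T$. For $\zeta\in\ft^+$, the function $\zeta^\sharp\log r$ has a positive lower bound. So each orbit of $\zeta^\sharp$ meets $S=\{r=1\}$ exactly once, which defines an equivariant deformation retraction $\pi_\zeta:C(S)\to S$. We pull $(\omega_i,\mu_i)$ back by $\pi_{\xi_i}$ and keep the same notation. Then $\omega_i$ is a semipositive $(1,1)$-form on $C(S)$ whose kernel is spanned by $\xi_i$ and $J\xi_i$.

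\emph{Step 1. There is an invariant function $\varphi$ on $C(S)$ with}
\begin{equation}\label{potential}
\omega_2=\omega_1+dd^c\varphi,\qquad \mu_2^X=\mu_1^X+X^\sharp\varphi .
\end{equation}
The two pairs are equivalent on $S$, so they differ on $C(S)$ by $(d\theta,\theta(\cdot))$ with $\theta$ invariant. Integrating along the orbits of $\xi_1^\sharp$, we find invariant functions $\varphi_1$ and $f$ with
$$\xi_1^\sharp\varphi_1=\theta(\xi_1),\qquad \xi_1^\sharp f=(\theta-d^c\varphi_1)(\xi_1^\sharp).$$
Then $\theta'=\theta-d^c\varphi_1-df$ annihilates $\xi_1$ and $J\xi_1$. By invariance $i_{\xi_1}d\theta'=0$. Since $d\theta'$ is of type $(1,1)$, also $i_{J\xi_1}d\theta'=0$. Hence $\theta'$ is the pull-back of a $\xi_1$-basic form on $S$. The transverse $\partial\barpartial$-lemma gives an invariant $\varphi_2$ such that $\theta'-d^c\varphi_2$ is closed, and this form then vanishes on $\ft$. So $\varphi=\varphi_1+\varphi_2$ satisfies \eqref{potential}.

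\emph{Step 2. A K\"ahler form on the cone.} Put $\chi=e^\varphi/(1+e^\varphi)$ and
\begin{align*}
\Omega&=\omega_1+dd^c\big(\log(1+e^\varphi)+r^2\big)\\
&=(1-\chi)\omega_1+\chi\omega_2+\chi(1-\chi)\,d\varphi\wedge d^c\varphi+dd^cr^2 .
\end{align*}
This is a K\"ahler form. Its moment map $M=(1-\chi)\mu_1+\chi\mu_2+r^2\eta_0(\cdot)$ makes $(\Omega,M)$ equivalent to $(\omega_1,\mu_1)$. Put
$$v_1=\mu_1^\xi-t=\mu_1^{\xi_2}-t_2,\qquad v_2=\mu_2^\xi-t=\mu_2^{\xi_1}-t_1,$$
$$F=M^\xi-t=(1-\chi)v_1+\chi v_2+r^2\eta_0(\xi).$$
Let $y(s)$ be an orbit of $\xi^\sharp$. Along it $v_i$ is bounded and nondecreasing, because $\xi^\sharp v_i=\frac12\omega_i(\xi,J\xi)\geq0$. Likewise $F$ has positive derivative, and $F\to\infty$ as $s\to\infty$. Let $l_i=\lim_{s\to-\infty}v_i(y(s))$. By \eqref{potential}, $\xi^\sharp\varphi=v_2-v_1$. So as $s\to-\infty$ we have $\chi\to0$ if $l_1<l_2$, and $\chi\to1$ if $l_1>l_2$. In all cases
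$$\lim_{s\to-\infty}F(y(s))=\min(l_1,l_2).$$

\emph{Step 3. We have $\min(l_1,l_2)\le0$.} Let $O$ be the orbit of $y(0)$ under the $\bfR^2$-action generated by $\xi_1^\sharp$ and $\xi_2^\sharp$. Since $\xi_i^\sharp v_i=0$, we have $l_i=\inf_Ov_i$. Choose $s_j\to-\infty$ with $(\xi^\sharp v_1)(y(s_j))\to0$, and let $x\in S$ be a limit point of the points $\pi_{\xi_1}(y(s_j))\in O$. The function $\xi^\sharp v_1=\frac12\omega_1(\xi,J\xi)$ is constant on the fibers of $\pi_{\xi_1}$, so it vanishes at $x$. As $\xi_2$ is tangent to $S$, this means $\xi_2=\lambda\xi_1$ at $x$, and $\lambda>0$ because both lie in $\ft^+$. Evaluating \eqref{potential} at $x$ for $X=\xi_2-\lambda\xi_1$ gives
$$v_1(x)+\lambda v_2(x)=0 .$$
Hence $l_i\le v_i(x)\le0$ for at least one $i$.

\emph{Step 4. Reduction.} By Steps 2 and 3, for $\delta>0$ the level set $\{F=\delta\}$ meets each orbit of $\xi^\sharp$ exactly once and transversally. It is thus the image of a smooth equivariant section $\iota:S\to C(S)$ of $\pi_\xi$. Its tangent space is the sum of $\bfR\xi$ and the $\Omega$-orthogonal complement of $\xi$ and $J\xi$. This complement is a complex subspace, and $\pi_\xi$ maps it complex linearly onto $TS/\bfR\xi$. So $\iota^*\Omega$ is a $\xi$-basic K\"ahler form. Since $\iota$ is equivariantly homotopic to the inclusion of $S$, the pair $(\iota^*\Omega,\iota^*M)$ is a $(\xi,t+\delta)$-representative of $a$.
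\end{proof}

By \eqref{shift}, the class $a(\xi,t)$ is K\"ahler for large $t$ and stays so when $t$ increases. For very negative $t$ its degree against $(d\eta_\xi)^{m-1}\wedge\eta_\xi$ is negative. Consequently
\begin{equation}\label{threshold}
K_a=\{(\xi,t)\ |\ t>e_a(\xi)\}
\end{equation}
for a finite function $e_a$ on $\ft^+$. By Proposition \ref{convex} this function is convex, and hence continuous.

\section{Hamiltonian functions and the invariant $\Fut$}

When $\xi\in\ft^+$ is fixed we write $\eta=\eta_\xi$, and $X_D=X-\eta(X)\xi$ for $X\in\ft$.

\begin{lemma}\label{parts}
Let $(\omega,\mu)$ be a pair with $\omega$ basic, and let $u=\mu^X+\mathrm{const}$. For every basic $1$-form $\theta$ and every $g\in C^\infty(\bfR)$,
$$\int_S\big(g'(u)\,\theta(X)\,\omega^m+m\,g(u)\,d\theta\wedge\omega^{m-1}\big)\wedge\eta=0 .$$
\end{lemma}
\begin{proof}
Basic $(2m+1)$-forms vanish. Contracting $\theta\wedge\omega^m=0$ with $X$ gives $\theta(X)\omega^m=m\,du\wedge\theta\wedge\omega^{m-1}$. So the integrand is $d\beta\wedge\eta$, where $\beta=m\,g(u)\theta\wedge\omega^{m-1}$ is basic. It is exact because $\beta\wedge d\eta=0$.
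\end{proof}

For $(\xi,t)\in K_a$ and a $(\xi,t)$-representative $(\omega,\mu)$ of $a$, we define the mass $A$ and the barycenter $b\in\ft^*$ by
$$A=\int_S\omega^m\wedge\eta,\qquad b(X)=\frac1A\int_S\mu^X\omega^m\wedge\eta .$$
Lemma \ref{parts} with $g=1$ and $g(u)=u$ shows that they are constant along any segment of representatives. So they depend only on $(a,\xi,t)$, and they do so smoothly by \eqref{modify}.

An invariant volume form $\nu$ reads $e^{-\psi(z)}dx\wedge d\mathrm{vol}(z)$ in a foliation chart $(x,z)$ with $\xi=\partial/\partial x$. Its transverse Ricci form is $\rho_{\xi,\nu}=\sqrt{-1}\partial\barpartial\psi$. We put $\mu^X_{\xi,\nu}=\frac12\Div_\nu(JX_D)$, so that
\begin{equation}\label{normal}
\mu^\xi_{\xi,\nu}=0,\qquad\int_S\mu_{\xi,\nu}^X\,\nu=0 .
\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{kappa}
$(\rho_{\xi,\nu},\mu_{\xi,\nu})$ is a pair. Its class $\kappa\in E$ is independent of $\xi$ and $\nu$, and lies over $2\pi c_1(D)$. In particular $\kappa(\xi,0)=2\pi c_1^B(\xi)$ for all $\xi\in\ft^+$.
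\end{lemma}

Given classes $c_\ga$ with sum $2\pi c_1(D)$, choose lifts $a_\ga\in E$ with $\sum_\ga a_\ga=\kappa$, depending affinely on $(c_\ga)$. By Lemma \ref{classes}, the decompositions with de Rham classes $c_\ga$ are exactly
\begin{equation}\label{coords}
\gamma_\ga=a_\ga(\xi,t_\ga),\qquad \xi\in\Xi,\qquad \sum_\ga t_\ga=0,\qquad(\xi,t_\ga)\in K_{a_\ga}.
\end{equation}
The coordinates $(c_\ga,\xi,t_\ga)$ identify $\mathcal D$ with an open subset of an affine space.

Let $(\omega_\ga,\mu_\ga)$ be K\"ahler $(\xi,t_\ga)$-representatives of $a_\ga$, and choose $\nu$ with $\rho_{\xi,\nu}=\sum_\ga\omega_\ga$. By Lemma \ref{classes} (1) we have $\sum_\ga\mu_\ga=\mu_{\xi,\nu}$, so \eqref{normal} gives
\begin{equation}\label{normal2}
\int_S(\mu_1^X+\cdots+\mu_k^X)\,\nu=0 .
\end{equation}
This is the normalization in \eqref{Fut}. Writing $b_\ga$ for the barycenter of $(a_\ga,\xi,t_\ga)$, we conclude that
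\begin{equation}\label{Futbary}
\Fut_\bfd=b_1+\cdots+b_k .
\end{equation}
Since $\Fut_\bfd(\xi)=\sum_\ga t_\ga=0$, the invariant vanishes as soon as it vanishes on $\ker\ell$, the tangent space of $\Xi$.

Now fix $X\in\ft\setminus\bfR\xi$, and let $\Phi_s$ be the flow of $Z=-JX_D$ on $S$. It commutes with $T$ and preserves the transverse complex structure. Let $(\omega',\mu')$ be any pair with $\omega'$ basic K\"ahler, and put $u'=\mu'^X$. Then $\Phi_s^*\omega'$ is basic K\"ahler, and
\begin{equation}\label{flow}
\Phi_s^*\omega'=\omega'+d\theta_s,\qquad u'\circ\Phi_s=u'+\theta_s(X)
\end{equation}
for the basic form $\theta_s=\int_0^s\Phi_{s'}^*(i_Z\omega')\,ds'$.

The field $Z$ is the gradient of $u'$ for the metric $\omega'(\cdot,J\cdot)+\eta\otimes\eta$. Locally $u'$ is pulled back from a Killing potential on a K\"ahler manifold. So it is a Morse-Bott function with even indices and coindices \cite{Frankel}. On a compact connected manifold such a function has exactly one critical component of local maxima and one of local minima \cite[section 2]{Atiyah}. The stable and unstable manifolds of the remaining components have positive codimension. Therefore, almost everywhere on $S$,
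\begin{equation}\label{limits}
\lim_{s\to\infty}u'\circ\Phi_s=\max u',\qquad\lim_{s\to-\infty}u'\circ\Phi_s=\min u' .
\end{equation}

\begin{proposition}\label{centered}
Let $\bfd$ be a decomposition with Reeb vector field $\xi$, and let $(\omega,\mu)$ be any K\"ahler $(\xi,0)$-representative of $\kappa$. Then for all $X\in\ft$
$$(m+1)\,\Fut_\bfd(X)\ \ge\ \max\mu^X+m\min\mu^X .$$
\end{proposition}
\noindent
For $k=1$ this is the analogue of the Minkowski-Radon inequality for the barycenter of a convex body; see \cite{BHJ} for polarized varieties. What matters here is that the right hand side does not depend on the classes $\gamma_\ga$.
\begin{proof}
Both sides vanish for $X\in\bfR\xi$, so let $X\notin\bfR\xi$. Put $u_\ga=\mu_\ga^X$. Lemma \ref{parts} with $g(u)=u$, together with \eqref{flow} for $\omega'=\omega_\ga$, gives
$$(m+1)\int_Su_\ga\,\omega_\ga^m\wedge\eta=\int_S(u_\ga\circ\Phi_s)\,\omega_\ga^m\wedge\eta+m\int_Su_\ga\,\Phi_s^*\omega_\ga\wedge\omega_\ga^{m-1}\wedge\eta .$$
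The measure in the last integral is positive and has the same mass as $\omega_\ga^m\wedge\eta$. Letting $s\to\infty$ we obtain
$$(m+1)\,b_\ga(X)\ge\max u_\ga+m\min u_\ga .$$
The flow $\Phi_s$ is the same for all $\ga$, so \eqref{limits} implies $\sum_\ga\max u_\ga=\max\sum_\ga u_\ga$, and likewise for the minima. Finally, both $\sum_\ga u_\ga$ and $\mu^X$ attain their extrema on $\{X_D=0\}$. They agree on this set, since they differ by $\theta(X)$ with $\theta$ basic. So they have the same extrema, and \eqref{Futbary} gives the result.
\end{proof}

\begin{proposition}\label{positive}
Let $(\omega,\mu)$ be a pair with $\omega$ basic K\"ahler, and let $X\notin\bfR\xi$. Put $u=\mu^X-b(X)$ and $h=\eta(X)$. Then
$$Q:=\int_S\big(2uh\,\omega^m+m\,u^2\,d\eta\wedge\omega^{m-1}\big)\wedge\eta>0 .$$
\end{proposition}
\begin{proof}
We use \eqref{flow} and \eqref{limits} for the pair $(d\eta,\eta(\cdot))$, whose Hamiltonian $h$ is not constant. The positive measures $\beta_s=m\,\Phi_s^*d\eta\wedge\omega^{m-1}\wedge\eta$ have a mass $C$ independent of $s$. Lemma \ref{parts} with $g(u)=u^2$ gives
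$$Q=2\int_Su\,(h\circ\Phi_s)\,\omega^m\wedge\eta+\int_Su^2\beta_s .$$
As $s\to\pm\infty$ the first term tends to $0$, because $h\circ\Phi_s$ tends to a constant almost everywhere and $u$ has mean zero. Lemma \ref{parts} with $g(u)=u$ shows that
$$\int_S(h\circ\Phi_s)\,\omega^m\wedge\eta+\int_Su\,\beta_s$$
is independent of $s$. Hence the limits $p_\pm=\lim_{s\to\pm\infty}\int_Su\,\beta_s$ exist, and
$$p_--p_+=A\,(\max h-\min h)>0 .$$
The Cauchy-Schwarz inequality now gives $Q\ge\max(p_+^2,p_-^2)/C>0$.
\end{proof}

\section{The volume functional for decompositions}

Since $H^1(S,\bfR)=0$, the integral \eqref{V} does not depend on the choice of $\theta$. For a path $\omega_s=\omega+d\theta_s$, integration by parts gives
\begin{align*}
\frac d{ds}V(\omega_s,\omega)&=\sum_{j=0}^m\int_S\dot\theta_s\wedge\big((j+1)\,\omega_s^j\wedge\omega^{m-j}-j\,\omega_s^{j-1}\wedge\omega^{m-j+1}\big)\\
&=(m+1)\int_S\dot\theta_s\wedge\omega_s^m .
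\end{align*}
The last expression does not involve the base point $\omega$, so
\begin{equation}\label{cocycle}
V(\omega'',\omega)=V(\omega'',\omega')+V(\omega',\omega).
\end{equation}
If $\omega$ and $\theta$ are basic for the same $\xi$, the integrand of \eqref{V} vanishes. By \eqref{cocycle}, either argument of $V$ may therefore be replaced by its basic class, as claimed in the Introduction.

\begin{proposition}\label{variation}
Let $(\xi_s,t_s)=(\xi+sX,\,t+s\tau)$ be a segment in $K_a$ with $\xi\in\Xi$ and $\ell(X)=0$. Let $A_s$ and $b_s$ be the mass and barycenter of $(a,\xi_s,t_s)$, and put $v(s)=V(a(\xi_s,t_s),a(\xi,t))$. Then
\begin{equation}\label{first}
v'(s)=(m+1)\,A_s\,\big(\tau-b_s(X)\big).
\end{equation}
If $X\ne0$, then $v''(s)>0$ at every $s$ with $v'(s)=0$.
\end{proposition}
\begin{proof}
By \eqref{cocycle} it is enough to consider $s=0$. Take a K\"ahler $(\xi,t)$-representative $(\omega,\mu)$, and put $\eta=\eta_\xi$, $h=\eta(X)$ and $u=\mu^X-\tau$. We have $\eta_{\xi_s}=\eta/(1+sh)$. So by \eqref{modify} the class $a(\xi_s,t_s)$ contains $\omega+d(f\eta)$, where
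$$f=\frac{-su}{1+sh}=-su+s^2uh+O(s^3).$$
Therefore
\begin{align*}
v(s)&=\sum_{j=0}^m\int_Sf\,\eta\wedge(\omega+f\,d\eta)^j\wedge\omega^{m-j}\\
&=-(m+1)\,s\int_Su\,\omega^m\wedge\eta\\
&\qquad+\frac{m+1}2\,s^2\int_S\big(2uh\,\omega^m+m\,u^2d\eta\wedge\omega^{m-1}\big)\wedge\eta+O(s^3).
\end{align*}
This proves \eqref{first}. If $v'(0)=0$, then $\tau=b_0(X)$ and $v''(0)=(m+1)Q$. A nonzero $X\in\ker\ell$ is not a multiple of $\xi$, so $Q>0$ by Proposition \ref{positive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volmin}]
We use the coordinates \eqref{coords}, and write $\bfd=(\xi,t_\ga)$.

Suppose that $\Fut_\bfd\ne0$. Choose $X\in\ker\ell$ with $\Fut_\bfd(X)>0$, and put $\tau_\ga=b_\ga(X)-\Fut_\bfd(X)/k$. By \eqref{Futbary} we have $\sum_\ga\tau_\ga=0$, so $(\xi+sX,t_\ga+s\tau_\ga)$ is a decomposition for small $s>0$. By \eqref{first}, all $k$ of its volumes relative to $\bfd$ are negative. Thus (b) fails.

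Suppose that $\Fut_\bfd=0$, and let $\bfd'=(\xi+X,t_\ga+\tau_\ga)$ be another decomposition. By Proposition \ref{convex} the segment from $\bfd$ to $\bfd'$ consists of decompositions. Let $v_\ga(s)$, $0\le s\le1$, be the volumes along it relative to $\bfd$.

If $X=0$, then some $\tau_\ga$ is positive, and \eqref{first} gives $v_\ga(1)>0$. If $X\ne0$, we use
$$\sum_\ga\big(\tau_\ga-b_\ga(X)\big)=-\Fut_\bfd(X)=0$$
to find an index $\ga$ with $v_\ga'(0)\ge0$. By Proposition \ref{variation}, $v'_\ga(s)>0$ for small $s>0$. At a first positive zero of $v_\ga'$ we would have $v_\ga''\le0$, contrary to the same proposition. Hence $v_\ga'>0$ on $(0,1]$, and $V(\gamma_\ga',\gamma_\ga)=v_\ga(1)>0$.
\end{proof}

\section{Toric coupled Sasaki-Einstein metrics}

Until Proposition \ref{example} we assume $c_1(D)=0$. By Lemma \ref{classes}, $\kappa$ is the class of $(0,-p)$ for some $p\in\ft^*$. By \eqref{modify} it has the $(\xi,0)$-representative
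$$\big(p(\xi)\,d\eta_\xi,\ p(\xi)\,\eta_\xi(\cdot)-p\big).$$
Since $c_1^B(\xi_0)>0$ we have $p(\xi_0)>0$, and we rescale $\xi_0$ and $\eta_0$ so that $p(\xi_0)=1$. In \eqref{slice} we choose $\nu_0$ of total mass $1$ with $\rho_{\xi_0,\nu_0}=d\eta_0$. Then Lemma \ref{classes} (1) and \eqref{normal} give $p=\ell$. So for every $\xi\in\Xi$
\begin{equation}\label{CY}
2\pi c_1^B(\xi)=[d\eta_\xi],\qquad \big(d\eta_\xi,\ \eta_\xi(\cdot)-\ell\big)\in\kappa .
\end{equation}
Consider the compact convex neighborhood of $\xi_0$ in $\Xi$ given by
$$B=\Big\{\xi\in\Xi\ \Big|\ \min_S\eta_0(\xi)\ge\frac1{m+1}\Big\}.$$

\begin{theorem}\label{family}
Let $\xi\mapsto\bfd(\xi)$ be any continuous map $B\to\mathcal D$ such that $\bfd(\xi)$ has Reeb vector field $\xi$. Then $\Fut_{\bfd(\xi)}=0$ for some $\xi\in B$.
\end{theorem}
\begin{proof}
Let $\xi\in\partial B$ and $X=\xi_0-\xi$. For the pair in \eqref{CY} we have $\mu^X=1/\eta_0(\xi)-1$. Hence $\max\mu^X=m$ and $\min\mu^X>-1$, and Proposition \ref{centered} gives
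\begin{equation}\label{inward}
\Fut_{\bfd(\xi)}(\xi_0-\xi)>0\qquad(\xi\in\partial B).
\end{equation}
Choose an inner product on $\ker\ell$, and let $f(\xi)\in\ker\ell$ be dual to $\Fut_{\bfd(\xi)}|_{\ker\ell}$. Let $P$ be the nearest point projection onto $B$. By Brouwer's theorem the map $\xi\mapsto P(\xi+f(\xi))$ has a fixed point $\xi$. At this point $\Fut_{\bfd(\xi)}(\xi'-\xi)\le0$ for all $\xi'\in B$. By \eqref{inward}, $\xi$ is an interior point of $B$, and therefore $f(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $c_\ga$ be the de Rham classes of $\bfd$, and put $\varepsilon_\ga=\varepsilon(\gamma_\ga)>0$. We take $\xi\in\Xi$. If all $c_\ga$ vanish, then $\sum_\ga\varepsilon_\ga=1$, and (1) holds with $\gamma_\ga(\xi)=\varepsilon_\ga[d\eta_\xi]$.

Suppose that some $c_\ga\ne0$. Choose lifts $\tilde a_\ga\in E$ of $c_\ga$ with $\sum_\ga\tilde a_\ga=0$. In the notation of \eqref{threshold} put
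$$N_\ga(\xi)=\tilde a_\ga\big(\xi,e_{\tilde a_\ga}(\xi)\big),\qquad n(\xi)=\sum_\ga e_{\tilde a_\ga}(\xi),$$
so that $\sum_\ga N_\ga(\xi)=n(\xi)[d\eta_\xi]$.

We claim that $n(\xi)>0$. For $\delta>0$ choose K\"ahler forms $\omega_{\ga,\delta}\in N_\ga(\xi)+\delta[d\eta_\xi]$. Then
$$\sum_\ga\int_S\omega_{\ga,\delta}\wedge(d\eta_\xi)^{m-1}\wedge\eta_\xi=(n(\xi)+k\delta)\int_S(d\eta_\xi)^m\wedge\eta_\xi .$$
This shows $n(\xi)\ge0$. If $n(\xi)=0$, the positive forms $\omega_{\ga,\delta}$ tend to $0$ in $L^1$ as $\delta\to0$. They all represent $c_\ga$, so every $c_\ga$ vanishes by Poincar\'e duality. This contradiction proves the claim.

For $\lambda>0$, the $\xi$-basic $(1,1)$-classes over $\lambda c_\ga$ are $\gamma=\lambda N_\ga(\xi)+\varepsilon[d\eta_\xi]$ with $\varepsilon\in\bfR$. Such a class is K\"ahler exactly when $\varepsilon>0$, and then $\varepsilon(\gamma)=\varepsilon$. By \eqref{CY}, the decompositions of the same type as $\bfd$ are therefore precisely
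$$\gamma_\ga(\xi)=\lambda N_\ga(\xi)+\varepsilon_\ga[d\eta_\xi],\qquad\lambda>0,\qquad\lambda\,n(\xi)+\sum_\ga\varepsilon_\ga=1 .$$
Applying this to $\bfd$ itself gives $\sum_\ga\varepsilon_\ga<1$. So for every $\xi$ there is the unique solution $\lambda=(1-\sum_\ga\varepsilon_\ga)/n(\xi)$. The functions $e_{\tilde a_\ga}$ are continuous, hence so is $\bfd(\xi)$. This proves (1).

Part (2) follows from (1) and Theorem \ref{family}. Part (3) follows from (2) and Theorem \ref{FZthm}, applied to the toric Sasaki structure $(D,J,\xi)$.
\end{proof}

\begin{remark}
By Theorem \ref{volmin} the decomposition just found is a volume minimizer for its de Rham classes. We do not claim that it is the only zero of $\Fut$ of its type. If $n<1$ on $B$, the de Rham classes can be prescribed exactly: apply Theorem \ref{family} to $\gamma_\ga(\xi)=N_\ga(\xi)+\frac1k(1-n(\xi))[d\eta_\xi]$.
\end{remark}

We now show that the Calabi-Yau condition is needed.

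\begin{proposition}\label{example}
Let $S$ be the unit sphere bundle of $\mathcal O(-q)\oplus\mathcal O(-1)\to\bfP^1$, where $q\ge4$. Then $S$ is a toric Sasaki $5$-manifold with $c_1^B(\xi_0)>0$ for some $\xi_0\in\ft^+$. However $\Fut_\bfd\ne0$ for every decomposition $\bfd$, whatever $k$ and the Reeb vector field are.
\end{proposition}
\begin{proof}
The cone is the quotient of $\{(z,w)\in\bfC^2\times\bfC^2\ |\ z\ne0,\ w\ne0\}$ by the $\bfC^*$-action with weights $(1,1,-q,-1)$, with $r^2=|z|^{2q}|w_1|^2+|z|^2|w_2|^2$. The rotations $X_1,\dots,X_4$ of $z_1,z_2,w_1,w_2$ span $\ft$, subject to the relation
$$X_1+X_2=qX_3+X_4 .$$
The field $\xi_0=qX_3+X_4$ lies in $\ft^+$. Its orbit space is the Fano orbifold $\bfP^1\times\bfP(q,1)$, so $c_1^B(\xi_0)>0$.

Let $\bfd$ be any decomposition, let $(\omega,\mu)$ be as in Proposition \ref{centered}, and put $u_j=\mu^{X_j}$. The field $X_j$ vanishes on the connected submanifold $S_j\subset S$ where the $j$-th coordinate is zero, and it rotates the normal line with weight one. So $S_j$ is the component of local minima of $u_j$, and $u_j=-1$ on $S_j$ by \eqref{weight} in the Appendix. Thus $u_j\ge-1$, with equality only on $S_j$. Since $S_1\cap S_2=\emptyset$, on $S_3$ we have
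$$u_4=u_1+u_2-qu_3>q-2 .$$
Proposition \ref{centered} with $m=2$ now gives $3\,\Fut_\bfd(X_4)>q-4\ge0$.
\end{proof}

\section{Deformations of coupled Sasaki-Einstein metrics}

\begin{proof}[Proof of Theorem \ref{moduli} (1)]
Suppose that $\bfd\ne\bfd'$ in $\mathcal Z$ have the same image under $\Pi$. Then they have the same de Rham classes, and by \eqref{cocycle} the number $V(\gamma'_\ga,\gamma_\ga)=-V(\gamma_\ga,\gamma_\ga')$ is independent of $\ga$. Theorem \ref{volmin} applied to $\bfd$ says that it is positive, and applied to $\bfd'$ that it is negative. So $\Pi$ is injective on $\mathcal Z$.

The source and the target of the smooth map $(\Pi,\Fut|_{\ker\ell})$ on $\mathcal D$ have the same dimension. It remains to show that its differential is injective at each $\bfd\in\mathcal Z$. A vector in the kernel does not move the $c_\ga$, so it has the form $(X,\tau_\ga)$ with $\ell(X)=0$ and $\sum_\ga\tau_\ga=0$. By \eqref{first} the numbers $A_\ga(\tau_\ga-b_\ga(X))$ are all equal, where $A_\ga>0$ are the masses. Since $\sum_\ga(\tau_\ga-b_\ga(X))=0$, they all vanish.

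If $X\ne0$, Proposition \ref{variation} gives, for every $\ga$,
$$0<v_\ga''(0)=-(m+1)A_\ga\,\frac d{ds}\Big|_{s=0}b_{\ga,s}(X).$$
By \eqref{Futbary} the derivative of $\Fut(X)$ is then negative, which is impossible for a vector in the kernel. So $X=0$, and hence $\tau_\ga=b_\ga(X)=0$.
\end{proof}

For part (2) we need the kernel of the linearized equation. The first half of the next proof is the transverse version of a computation of Takahashi \cite{Takahashi}, see also \cite{Nakamura}. We write $\Delta_\ga=\mathrm{tr}_{\omega_\ga}dd^c$. On invariant functions this is one half of the Laplacian of the Riemannian metric $\omega_\ga(\cdot,J\cdot)+\eta_\xi\otimes\eta_\xi$, so ordinary elliptic theory applies.

\begin{lemma}\label{kernel}
Let $(\omega_\ga,\mu_\ga)$ be pairs whose $2$-forms are coupled Sasaki-Einstein metrics for $\xi$. Assume one of the following.
\begin{enumerate}
\item[(i)] $T$ is a maximal compact torus of biholomorphisms of $C(S)$.
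\item[(ii)] $\omega_1$ is a multiple of $d\eta_\xi$, and $T$ is a maximal torus of automorphisms of $(D,J,\xi)$.
\end{enumerate}
If real invariant functions $\varphi_\ga$ satisfy $\Delta_\ga\varphi_\ga+\sum_\gb\varphi_\gb=0$ for all $\ga$, then there is a $W\in\ft$ such that every $\varphi_\ga-\mu_\ga^W$ is constant.
\end{lemma}
\begin{proof}
All the forms $\omega_\ga^m\wedge\eta_\xi$ are constant multiples of one volume form $\nu$, and we integrate with respect to $\nu$. Put $w=\sum_\gb\varphi_\gb$, and let $G_\ga$ be the transverse $(1,0)$-gradient of $\varphi_\ga$ with respect to $\omega_\ga$. For all $\ga$ and $\gb$,
$$\int\langle G_\ga,G_\gb\rangle_{\omega_\gb}=\int G_\ga(\varphi_\gb)=-\int\varphi_\gb\,\Delta_\ga\varphi_\ga=\int w\,\varphi_\gb .$$
It follows that
$$\sum_\gb\int|G_\ga-G_\gb|^2_{\omega_\gb}=\sum_\gb\int|G_\ga|_{\omega_\gb}^2-\int w^2 .$$
On the other hand the Bochner formula and \eqref{cSE} give
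$$\int|\barpartial G_\ga|^2_{\omega_\ga}=\int w^2-\sum_\gb\int|G_\ga|^2_{\omega_\gb}.$$
The two left hand sides are nonnegative and have sum zero. So the $G_\ga$ coincide and are holomorphic. In other words there is an invariant, transversely holomorphic section $H$ of $D$ with $i_H\omega_\ga=-d\varphi_\ga$ for all $\ga$.

By the transverse Calabi-Yau theorem there is an invariant form $\eta'=\eta_\xi+d^cf$ such that $d\eta'$ is positive and $(d\eta')^m$ is a constant multiple of $\omega_1^m$. In case (ii) we take $\eta'=\eta_\xi$. The flow of $H$ preserves $\xi$, the transverse complex structure, $\omega_1$ and all basic classes. By uniqueness it preserves $d\eta'$. Hence $i_Hd\eta'=-dh$ for an invariant function $h$.

The field $W=H+(h-\eta'(H))\xi$ commutes with $T$ and preserves $\eta'$ and the transverse complex structure. So $T$ and $W$ generate a compact torus of automorphisms of the Sasaki structure defined by $\eta'$. This structure comes from an invariant change of the radial function on $C(S)$, so the torus acts on $C(S)$ by biholomorphisms. In both cases maximality gives $W\in\ft$. Since $i_W\omega_\ga=-d\varphi_\ga$, the lemma follows.
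\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli} (2) and Corollary \ref{SE}]
Let $\bfd_0$ admit invariant coupled Sasaki-Einstein metrics $\omega_\ga$, and assume (i) or (ii) of Lemma \ref{kernel}. By Theorem \ref{FZthm}, $\bfd_0\in\mathcal Z$.

For $\bfd=(c_\ga,\xi,t_\ga)\in\mathcal D$ near $\bfd_0$, use \eqref{modify} to choose K\"ahler $(\xi,t_\ga)$-representatives $(\omega_{\ga,\bfd},\mu_{\ga,\bfd})$ of $a_\ga$ which are smooth in $\bfd$ and satisfy $\omega_{\ga,\bfd_0}=\omega_\ga$. Choose $\nu_\bfd=e^{f_\bfd}\omega_{1,\bfd}^m\wedge\eta_\xi$ with Ricci form $\sum_\ga\omega_{\ga,\bfd}$, where $f_\bfd$ has mean zero. The function $f_\bfd$ solves a Poisson equation for a smooth family of Riemannian metrics, so it is smooth in $\bfd$.

An invariant function $\varphi$ is basic for every $\xi$. Its $\xi$-basic form $d^c_\xi\varphi$ equals $-\frac12d\varphi\circ J$ on $D$ and vanishes on $\xi$, so it depends smoothly on $\xi$. For small invariant $\varphi_\ga\in C^{2,1/2}(S)$ put
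$$\omega_\ga'=\omega_{\ga,\bfd}+dd^c_\xi\varphi_\ga,\qquad\mu_\ga'=\mu_{\ga,\bfd}+d_\xi^c\varphi_\ga(\cdot).$$
For $W\in\ft$ and $C\in\bfR^k$ define
$$\Psi_\ga(\bfd,\varphi,W,C)=\log\frac{\omega_\ga'^{\,m}\wedge\eta_\xi}{\nu_\bfd}+\sum_\gb\varphi_\gb+\mu_\ga'^{\,W}-C_\ga .$$
This is a smooth map into $k$-tuples of invariant $C^{0,1/2}$ functions. It vanishes at $(\bfd_0,0,0,C^0)$ for a suitable $C^0$. Its derivative there in $(\varphi,W,C)$ is
$$(L\varphi)_\ga+\mu_{\ga,\bfd_0}^W-C_\ga,\qquad(L\varphi)_\ga=\Delta_\ga\varphi_\ga+\sum_\gb\varphi_\gb .$$
The operator $L$ is elliptic and self-adjoint with respect to $\nu_{\bfd_0}$. So its image is the orthogonal complement of its kernel. By Lemma \ref{kernel} this kernel is covered by the terms $\mu_{\ga,\bfd_0}^W-C_\ga$. The derivative is thus surjective with finite dimensional kernel. The implicit function theorem gives a solution of $\Psi=0$ for every $\bfd$ near $\bfd_0$, and this solution is smooth by elliptic regularity.

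Put $u_\ga=\mu_\ga'^{\,W}$ and $\nu'=e^{-\sum_\gb\varphi_\gb}\nu_\bfd$. The Ricci form of $\nu'$ is $\sum_\ga\omega'_\ga$, and $\Psi=0$ says that
$$e^{u_\ga}\,\omega_\ga'^{\,m}\wedge\eta_\xi=e^{C_\ga}\nu'.$$
So the $\omega'_\ga$ are coupled Sasaki-Ricci solitons in the sense of \cite{FZ}. Let $\langle\cdot\rangle_\ga$ denote the mean with respect to $\omega_\ga'^{\,m}\wedge\eta_\xi$. If $\bfd\in\mathcal Z$, then \eqref{normal2} and \eqref{Futbary} give
$$\sum_\ga\frac{\langle u_\ga e^{u_\ga}\rangle_\ga}{\langle e^{u_\ga}\rangle_\ga}=0=\sum_\ga\langle u_\ga\rangle_\ga .$$
But $\langle ue^u\rangle\ge\langle u\rangle\langle e^u\rangle$, with equality only for constant $u$. Hence all $u_\ga$ are constant, and the $\omega_\ga'$ satisfy \eqref{cSE}. Under (i) this proves Theorem \ref{moduli} (2).

If $S$ is Sasaki-Einstein, we apply the same argument under (ii), with each $\omega_\ga$ equal to $1/k$ times the transverse Ricci form. Then all de Rham classes of $\bfd_0$ vanish, and a neighborhood of $\bfd_0$ in $\mathcal Z$ consists of decompositions admitting coupled Sasaki-Einstein metrics. By Theorem \ref{moduli} (1), $\Pi$ maps it diffeomorphically onto a neighborhood of $\Pi(\bfd_0)$ in $H^2(S,\bfR)^{k-1}\times\bfR^{k-1}$. This proves Corollary \ref{SE}.
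\end{proof}

\section{Appendix}

We prove Lemma \ref{kappa} by identifying $(\rho_{\xi,\nu},\mu_{\xi,\nu})$ with an equivariant curvature form, in the sense of \cite[section 7.1]{BGV}, of a line bundle which does not depend on $\xi$.

\begin{proof}[Proof of Lemma \ref{kappa}]
Consider the $T$-equivariant line bundle $\Lambda^mD^{1,0}$. Through $D\cong TS/\bfR\xi$, a foliation chart $(x,z)$ of $\xi$ gives it the local frame $e=\partial_1\wedge\cdots\wedge\partial_m$. The transverse Chern connection of the metric $|e|^2=e^{-\psi}$ is given by $\nabla e=-\partial\psi\otimes e$. It is invariant, and its curvature $R$ satisfies $\sqrt{-1}R=\rho_{\xi,\nu}$.

The components of $X\in\ft$ in the chart are independent of $x$, and the components $X^j=X(z^j)$ are holomorphic. So
$$(\nabla_X-\mathcal L_X)e=w\,e,\qquad w=\partial_jX^j-X^j\partial_j\psi .$$
We have $0=\Div_\nu X=2\,\mathrm{Re}\,w$ and $\Div_\nu(JX_D)=2\,\mathrm{Re}(\sqrt{-1}w)$. Therefore
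\begin{equation}\label{weight}
\mu^X_{\xi,\nu}=\sqrt{-1}\,(\nabla_X-\mathcal L_X)=\sqrt{-1}\,\big(\partial_jX^j-X^j\partial_j\psi\big).
\end{equation}
Any invariant connection satisfies $i_XR=-d(\nabla_X-\mathcal L_X)$. Hence $(\rho_{\xi,\nu},\mu_{\xi,\nu})$ is a pair, and it lies over $2\pi c_1(D)$. The connections arising from two choices of $(\xi,\nu)$ differ by an invariant complex $1$-form $\vartheta$. The corresponding pairs then differ by $(d\theta,\theta(\cdot))$ with $\theta=\mathrm{Re}(\sqrt{-1}\vartheta)$, so they are equivalent.
\end{proof}

\end{document}
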